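# Sasakian-Einstein Structures on $9\#(S^2\times S^3)$ from del Pezzo Surfaces of Degree One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boyer, Galicki and Nakamaye that $9\#(S^2\times S^3)$ carries a family of non-regular Sasakian-Einstein structures of complex dimension eight, with pairwise non-isometric metrics. The space of leaves is a smooth del Pezzo surface of degree one, blown up once. The existence of the metrics reduces to a single intersection number on the del Pezzo surface.

## Introduction

Demailly and Kollár [DK], extending work of Tian and Nadel, showed that a Fano orbifold is Kähler-Einstein when its anticanonical $\mathbb Q$-divisors are not too singular. Boyer, Galicki and Nakamaye [BGN] verified this condition for the Johnson-Kollár surfaces $\mathcal Z_{16}\subset\mathbb P(1,3,5,8)$, using inversion of adjunction at the two singular points. They thereby found the first Einstein metrics on $9\#(S^2\times S^3)$. Cheltsov, Park and Shramov [CPS] later proved that $\mathcal Z_{16}$ has global log canonical threshold 1, again by estimates on the singular surface. With either argument, the associated link is then identified through its monodromy and a separate result on torsion.

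Kollár [Ko1] treated $k\#(S^2\times S^3)$ for all $k\ge 6$ by using smooth rational surfaces branched along two rational curves. His proof applies inversion of adjunction curve by curve, imposes an involution to control the crossing points, and then deforms away from the symmetric examples. Süss [Sü] obtained irregular families on odd connected sums from the K-stability theorem of Collins and Székelyhidi.

The purpose of this note is to give a simpler proof of the main theorem of [BGN].

**Theorem A.** *There is a nonempty open set $U\subset\mathbb C^8$ and, for each $a\in U$, a non-regular Sasakian-Einstein structure on $9\#(S^2\times S^3)$, such that the Einstein metrics belonging to distinct points of $U$ are not isometric. In particular, the structures are pairwise inequivalent.*

Our orbifolds, and hence our metrics, differ from those of [BGN]. We blow up the node of an anticanonical curve on a del Pezzo surface $X$ of degree one, and give the two resulting curves multiplicities 3 and 5. The blow-up supplies the missing Betti number. It costs nothing in the Demailly-Kollár condition, which descends to $X$ and follows there from $K_X^2=1$. No singular surface, inversion of adjunction or symmetry is needed, and all points are treated by the same inequality. The eight parameters are the Weierstrass coefficients of $X$.

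Several ingredients are borrowed. Orbifolds of this kind, and the topological arguments of Section 3, come from [Ko1]. Pushing a log Calabi-Yau pair down to a simpler surface is a device of [Ko2, Lemma 77], where the branch curve is elliptic. Lemma 2.5 is a case of a theorem of Cheltsov [Ch], and we include its proof, which is the standard convexity argument. Our contribution is the choice of an orbifold for which that lemma is the only estimate required.

## 1. Sasakian Structures on Canonical Circle V-Bundles

We first collect the general facts to be used. Let $S$ be a smooth projective surface, let $C_1,C_2\subset S$ be smooth curves meeting transversally, and let $m_1,m_2>1$ be coprime integers. Put
$$\Delta=\Big(1-\frac1{m_1}\Big)C_1+\Big(1-\frac1{m_2}\Big)C_2 .$$
Extracting an $m_i$-th root of a local equation of $C_i$ gives the charts of an orbifold $\mathcal Z=(S,\Delta)$ with canonical class $K_S+\Delta$.

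The local uniformizing group at $P$ has order $m(P)=\prod_{P\in C_i}m_i$. Since $m_1$ and $m_2$ are coprime, it acts faithfully on the fibre of the canonical V-bundle $K_{\mathcal Z}$. Hence the unit circle bundle
$$\pi:L\to S$$
of $K_{\mathcal Z}$ is a smooth closed 5-manifold. The isotropy group of its circle action over $P$ has order $m(P)$.

Let $B$ be an effective $\mathbb Q$-divisor on a smooth surface $Y$. For each sequence of blow-ups $h:Y'\to Y$ write $h^*(K_Y+B)=K_{Y'}+\sum e_jE_j$. The pair $(Y,B)$ is *log canonical* (lc) if always $e_j\le1$, and *Kawamata log terminal* (klt) if always $e_j<1$. We use three elementary properties [KM, §2.3 and Theorem 4.5].

**Properties 1.1.**

* (I) If $B$ has normal crossing support and coefficients $\le1$ (resp. $<1$), then the pair is lc (resp. klt).
* (II) If $\operatorname{mult}_PB\le1$, then the pair is lc near $P$.
* (III) The $e_j$ are affine functions of $B$. Thus a convex combination of lc divisors is lc, and it is klt if a klt divisor occurs in it with positive weight.

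As in [BGN], the analytic input is the following criterion. Its first conclusion is due to Demailly and Kollár [DK], and its second to Kobayashi and to Boyer and Galicki [BG]. See [Ko1, Theorems 19 and 20] for this setting.

**Theorem 1.2.** *Suppose that $-(K_S+\Delta)$ is ample. Suppose also that for some $\gamma>\frac23$ the pair $(S,\Delta+\gamma D)$ is klt for every effective $\mathbb Q$-divisor $D\equiv-(K_S+\Delta)$. Then $\mathcal Z$ has a Kähler-Einstein metric. Moreover, $L$ has a Sasakian-Einstein structure whose Reeb flow is the circle action, up to a constant rescaling, and whose transverse complex structure is that of $\mathcal Z$.*

Such a structure is non-regular, because the circle action is effective but not free.

## 2. Existence of Kähler-Einstein Metrics

For $a=(a_1,\dots,a_8)\in\mathbb C^8$ let $X_a\subset\mathbb P(1,1,2,3)$ be the surface
$$y^2=x^3+p_a(s,t)\,x+q_a(s,t),\tag{2.1}$$
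where
$$\begin{aligned}
p_a&=-3t^4+a_1s^2t^2+a_2s^3t+a_3s^4,\\
q_a&=2t^6+st^5+a_4s^2t^4+a_5s^3t^3+a_6s^4t^2+a_7s^5t+a_8s^6 .
\end{aligned}$$
Let $U$ be the open set on which $\operatorname{Im}a_8>0$ and the discriminant $\delta_a=4p_a^3+27q_a^2$ has twelve distinct zeros in $\mathbb P^1$.

The set $U$ contains $a=(0,\dots,0,i)$, for which
$$\delta_a=27\,(st^5+is^6)(4t^6+st^5+is^6).$$
Indeed, the two factors differ by $4t^6$ and so are coprime. The first has simple zeros, and so does the second because the critical values of $4t^6+t^5$ are real.

Fix $a\in U$ and write $X=X_a$. A singular point of $X$, or a cusp on one of the Weierstrass cubics $\{\lambda s+\mu t=0\}$, would give a multiple zero of $\delta_a$. So $X$ is a smooth del Pezzo surface with $-K_X=\mathcal O(1)$ and $K_X^2=1$. The cubics form the pencil $|-K_X|$, and each of them is irreducible, reduced and at worst nodal. Classically, $X$ is the blow-up of $\mathbb P^2$ at eight points, and (2.1) presents its anticanonical ring [Do, Chapter 8].

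The cubic $C=\{s=0\}$ has equation $y^2=(x-t^2)^2(x+2t^2)$, so it has a node. Let $\sigma:S\to X$ be the blow-up of this node, $C_1$ the exceptional curve, and $C_2$ the strict transform of $C$. These are smooth rational curves meeting transversally in two points, and
$$\sigma^*C=2C_1+C_2,\quad -K_S\sim C_1+C_2,\quad C_1^2=-1,\quad C_1\cdot C_2=2,\quad C_2^2=-3.\tag{2.2}$$
Take $m_1=3$ and $m_2=5$, so that
$$\Delta=\tfrac23C_1+\tfrac45C_2,\qquad H:=\tfrac13C_1+\tfrac15C_2\equiv-(K_S+\Delta).\tag{2.3}$$
Let $\mathcal Z_a$ and $L_a$ be the orbifold and the 5-manifold given by Section 1.

**Theorem 2.4.** *The divisor $H$ is ample, and $(S,\Delta+\frac34D)$ is klt for every effective $\mathbb Q$-divisor $D\equiv H$. Hence $L_a$ has a non-regular Sasakian-Einstein structure.*

The proof rests on one estimate.

**Lemma 2.5.** *For every effective $\mathbb Q$-divisor $B\equiv-K_X$, the pair $(X,B)$ is lc.*

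*Proof.* Given $P\in X$, choose $A\in|-K_X|$ through $P$. The pair $(X,A)$ is lc by (I). Write $B=cA+R$, where $R$ is effective and does not contain $A$. Then
$$\operatorname{mult}_PR\le R\cdot A=1-c .$$
If $c=1$, then $B=A$ near $P$. Otherwise $c<1$, and $R/(1-c)$ is lc near $P$ by (II). In that case $B$ is a convex combination of $A$ and $R/(1-c)$, and (III) applies. ∎

*Proof of Theorem 2.4.* By (2.2) we have $H\cdot C_1=H\cdot C_2=\frac1{15}$, and so $H^2>0$. Every other curve on $S$ meets $C_1\cup C_2$, because $C$ is ample on $X$. Thus $H$ is ample by Nakai's criterion.

Now put $B=\Delta+D$. Since $K_S+B\equiv0$, we have $\sigma_*B\equiv-K_X$ and
$$K_S+B=\sigma^*(K_X+\sigma_*B).$$
Indeed, the two sides differ by a multiple of $C_1$, and both have degree zero on $C_1$. The pair $(X,\sigma_*B)$ is lc by Lemma 2.5, so $(S,B)$ is lc by the definition. As $(S,\Delta)$ is klt, (III) shows that
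$$\Delta+\tfrac34D=\tfrac14\Delta+\tfrac34B$$
is klt. The last assertion follows from Theorem 1.2. ∎

## 3. The Topology of $L_a$

In this section we identify the manifold $L=L_a$.

**Theorem 3.1.** *$L$ is diffeomorphic to $9\#(S^2\times S^3)$.*

We compute the fundamental group first and then the second homology.

**Proposition 3.2.** *$L$ is simply connected.*

*Proof.* Let $V=X\setminus C=S\setminus(C_1\cup C_2)$. Since $X$ is simply connected and $C$ is irreducible, $\pi_1(V)$ is generated by the conjugates of one meridian of $C$. A $(-1)$-curve $\ell\subset X$ has $\ell\cdot C=1$, so $\ell\setminus C\cong\mathbb C$ contains such a meridian. Hence $\pi_1(V)=1$.

By (2.2) there is a rational 2-form $\Omega$ on $S$ with divisor $-C_1-C_2$. The section $\Omega/|\Omega|$ identifies $\pi^{-1}(V)$ with $V\times S^1$. The complement of this set in $L$ has real codimension two, so $\pi_1(L)$ is generated by a regular fibre.

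In an orbifold chart $(w,z)$ at a general point of $C_1$, the form $\Omega$ is a unit times $w^{-1}dw\wedge dz$. Along a small loop $w=\epsilon e^{i\theta}$, $z=0$, the section $\Omega/|\Omega|$ therefore winds exactly once around the circle factor. So a regular fibre is freely homotopic in $L$ to a loop in $V\times\{1\}$, and every such loop is null-homotopic. ∎

**Proposition 3.3.** *$H_2(L,\mathbb Z)\cong\mathbb Z^9$.*

*Proof.* Let $\mathcal R=R^1\pi_*\mathbb Z$. Evaluation on the loops $\theta\mapsto e^{i\theta}\cdot l$, $l\in L$, maps $\mathcal R$ to the constant sheaf $\mathbb Z_S$. Such a loop covers the fibre over $P$ exactly $m(P)$ times, so the stalk at $P$ is mapped isomorphically onto $m(P)\mathbb Z$. This gives an exact sequence
$$0\to\mathcal R\to\mathbb Z_S\to(\mathbb Z/3)_{C_1}\oplus(\mathbb Z/5)_{C_2}\to0 .$$
Both curves are 2-spheres, so the last sheaf has $H^1=0$ and finite $H^2$. Therefore $H^2(S,\mathcal R)$ is a subgroup of finite index in $H^2(S,\mathbb Z)\cong\mathbb Z^{10}$.

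The Leray spectral sequence of $\pi$ has two rows, and it yields the exact sequence
$$H^3(S,\mathbb Z)\to H^3(L,\mathbb Z)\to H^2(S,\mathcal R)\to H^4(S,\mathbb Z)\to H^4(L,\mathbb Z).$$
Here $H^3(S,\mathbb Z)=0$ and $H^4(L,\mathbb Z)\cong H_1(L,\mathbb Z)=0$. So $H_2(L,\mathbb Z)\cong H^3(L,\mathbb Z)$ is the kernel of a surjection $\mathbb Z^{10}\to\mathbb Z$. ∎

Finally, $TL\cong\mathbb R\oplus\pi^*T\mathcal Z_a$, and $\pi^*K_{\mathcal Z_a}$ is tautologically trivial. Thus $L$ is spin. By Smale's theorem [Sm], a closed simply connected spin 5-manifold with $H_2\cong\mathbb Z^k$ is diffeomorphic to $k\#(S^2\times S^3)$. This proves Theorem 3.1.

## 4. The Moduli of the Sasakian-Einstein Structures

For each $a\in U$ let $g_a$ be a metric on $L_a$ given by Theorem 2.4. We show that $g_a$ determines $a$. The first step is the well-known fact that the metric determines the Sasakian structure up to conjugation.

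**Lemma 4.1.** *An isometry $(L_a,g_a)\to(L_b,g_b)$ induces a holomorphic or antiholomorphic isomorphism $X_a\to X_b$ that preserves $\{s=0\}$.*

*Proof.* By Gallot's theorem [Ga], the metric cone over a complete Riemannian manifold is flat or has irreducible holonomy. The Kähler cone over $L_a$ is not flat, since $L_a$ is simply connected and is not a sphere. By Schur's lemma, its parallel endomorphisms form a real division algebra, which contains the complex structure $J$. This algebra cannot be the quaternions, since the cone has real dimension 6. Hence $\pm J$ are the only parallel complex structures.

The isometry therefore preserves the Reeb field and the transverse complex structure, up to a common sign. It induces a homeomorphism of the orbit spaces that preserves the orders of the isotropy groups, and hence preserves each $C_i$. This map is holomorphic or antiholomorphic off $C_1\cup C_2$, and so everywhere by Riemann's extension theorem. Contracting $C_1$ gives the claim. ∎

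**Lemma 4.2.** *Let $X_a$ and $X_b$ be smooth, and let $\phi:X_a\to X_b$ be an isomorphism that preserves $\{s=0\}$. Then $a=b$, and $\phi$ is the identity or $y\mapsto-y$.*

*Proof.* The map $\phi$ comes from an isomorphism of anticanonical rings, that is, from a graded substitution in $s,t,x,y$. Equation (2.1) has no terms linear in $y$ or quadratic in $x$. So the substitution sends $x\mapsto ux$ and $y\mapsto vy$, with $v^2=u^3$. After a weighted rescaling we may take $u=v=1$.

What remains is a linear substitution $(s,t)\mapsto(\lambda s,\mu t+\nu s)$ taking $p_b$ to $p_a$ and $q_b$ to $q_a$. Comparing the coefficients of $t^4$ in $p$ and $t^6$ in $q$ gives $\mu=\pm1$. The coefficient of $st^3$ in $p$ then gives $\nu=0$, and that of $st^5$ in $q$ gives $\lambda=\mu$. Both forms have even degree, so $a=b$. ∎

*Proof of Theorem A.* By Theorems 2.4 and 3.1, each $a\in U$ gives a non-regular Sasakian-Einstein structure on $9\#(S^2\times S^3)$. Suppose that $g_a$ and $g_b$ are isometric. The complex conjugate of $X_b$ is $X_{\bar b}$, so Lemmas 4.1 and 4.2 give $a=b$ or $a=\bar b$. The second is impossible, since $a_8$ and $b_8$ both have positive imaginary part. ∎

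**Remark 4.3.** All the $g_a$ have Einstein constant 4, so they are also pairwise non-homothetic. Near any point of $U$ they can be chosen to vary smoothly. Indeed, the $\mathcal Z_a$ form a holomorphic family, and by Lemma 4.2 they have no nonzero holomorphic vector fields. The linearized Kähler-Einstein equation is therefore invertible, and the implicit function theorem applies.

## Bibliography

Numbered statements in [Ko1] and [Ko2] refer to the arXiv versions.

[BG] C. P. Boyer and K. Galicki, *On Sasakian-Einstein geometry*, Internat. J. Math. 11 (2000), 873–909.

[BGN] C. P. Boyer, K. Galicki and M. Nakamaye, *Sasakian-Einstein structures on $9\#(S^2\times S^3)$*, Trans. Amer. Math. Soc. 354 (2002), 2983–2996; arXiv:math/0102181.

[Ch] I. Cheltsov, *Log canonical thresholds of del Pezzo surfaces*, Geom. Funct. Anal. 18 (2008), 1118–1144.

[CPS] I. Cheltsov, J. Park and C. Shramov, *Exceptional del Pezzo hypersurfaces*, J. Geom. Anal. 20 (2010), 787–816; arXiv:0810.2704.

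[DK] J.-P. Demailly and J. Kollár, *Semi-continuity of complex singularity exponents and Kähler-Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. 34 (2001), 525–556.

[Do] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[Ga] S. Gallot, *Équations différentielles caractéristiques de la sphère*, Ann. Sci. École Norm. Sup. 12 (1979), 235–267.

[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[Ko1] J. Kollár, *Einstein metrics on connected sums of $S^2\times S^3$*, J. Differential Geom. 75 (2007), 259–272; arXiv:math/0402141.

[Ko2] J. Kollár, *Einstein metrics on five-dimensional Seifert bundles*, J. Geom. Anal. 15 (2005), 445–476; arXiv:math/0408184.

[Sm] S. Smale, *On the structure of 5-manifolds*, Ann. of Math. 75 (1962), 38–46.

[Sü] H. Süss, *On irregular Sasaki-Einstein metrics in dimension 5*, arXiv:1806.00285.
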